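\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathpazo}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Zm}[1]{\mathbb{Z}/#1\mathbb{Z}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Polynomial approximations over $\Zm{2^k}$ by dimension counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Boolean function $F$, let $\gamma_{d,k}(F)$ be the largest fraction of inputs on which a polynomial of degree at most $d$ over $\Zm{2^k}$ can equal $2^{k-1}F$. Bhrushundi, Harsha and Srinivasan [STACS 2017] showed that this quantity grows with $k$ for some functions, but that Majority is hard for every $k$. We give short, self-contained proofs of their results.
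\begin{itemize}
\item A larger modulus can help. For $d$ a power of two, there is an $F$ with $\gamma_{2d,2}(F)\ge \frac34-o(1)$ and $\gamma_{3d-1,1}(F)\le\frac58+o(1)$. The original proof uses a partly random $F$ and an induction based on a hypergraph Ramsey theorem. Our $F$ is explicit, and the bound $\frac58$ comes from six independent elements in an algebra of dimension sixteen. The same tools give their separation at $k=3$.
\item A larger modulus does not help for Majority. For all $k$ we have $\gamma_{d,k}(\Maj_n)\le\frac12+\frac{d}{\sqrt n}$. The proof is the textbook one for fields, except that it counts elements killed by doubling.
\end{itemize}
\end{abstract}

\section{Introduction}

The lower bounds of Razborov~\cite{Raz} and Smolensky~\cite{Smo87} for constant-depth circuits with parity gates depend on finding functions that differ from every low-degree $\F_2$-polynomial on many inputs. Majority is the standard example: a polynomial of degree $d$ computes it on at most a $\frac12+O(d/\sqrt n)$ fraction of the cube~\cite{Sze,Smo93}.

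Bhowmick and Lovett~\cite{BL} asked whether non-classical polynomials can do better, either for Majority or for some other Boolean function. Bhrushundi, Harsha and Srinivasan~\cite{BHS} settled both questions in the following model. Let $\cP_{d,k}$ be the set of multilinear polynomials of degree at most $d$ over $\Zm{2^k}$. For $F:\{0,1\}^n\to\{0,1\}$, put
\[
\gamma_{d,k}(F)=\max_{P\in\cP_{d,k}}\ \Pr_{x\sim\{0,1\}^n}\bigl[P(x)=2^{k-1}F(x)\bigr].
\]
The case $k=1$ is ordinary approximation over $\F_2$. They proved two separations between $k=1$ and larger $k$, and a bound for Majority that is uniform in $k$.

\subsection{Our results}

We reprove all three theorems, with explicit error terms. Below, $S_t$ is the elementary symmetric polynomial of degree $t$ over $\F_2$.

\begin{enumerate}
\item Let $d$ be any power of two, including $1$.
\begin{enumerate}
\item[(a)] The function $F(x,y)=S_d(x)S_{2d}(y)+S_{2d}(x)S_d(y)$ on $2n$ bits satisfies
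\[
\gamma_{2d,2}(F)\ge\frac34-\frac{2d}{\sqrt n}
\qquad\text{and}\qquad
\gamma_{3d-1,1}(F)\le\frac58+\frac{3d}{\sqrt n}.
\]
\item[(b)] The function $S_{4d}$ on $n$ bits satisfies
\[
\gamma_{3d,3}(S_{4d})\ge\frac9{16}-\frac{9d}{\sqrt n}
\qquad\text{and}\qquad
\gamma_{4d-1,1}(S_{4d})\le\frac12+\frac{2d}{\sqrt n}.
\]
\end{enumerate}
\item For all $n,d,k\ge1$, we have $\gamma_{d,k}(\Maj_n)\le\frac12+\frac d{\sqrt n}$.
\end{enumerate}
In~\cite{BHS} the separations are stated for fixed $d$ with error $o(1)$, and the Majority bound has error $10d/\sqrt n$.

The largest saving is in 1(a). The function in~\cite{BHS} is random on about a quarter of the cube. Following Alon and Beigel~\cite{AB}, the approximating polynomial is made symmetric one multidegree at a time. This takes a bipartite hypergraph Ramsey theorem, an auxiliary family of functions closed under restriction, and Chernoff and union bounds at each step. We fill in the random quarter so that the function becomes a homogeneous polynomial of degree $3d$. A polynomial $Q$ of lower degree then has no effect on the top-degree part of $F+Q$, and that part alone forces enough errors. No restrictions, symmetrization or random choices are needed.

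For Majority, \cite{BHS} adapts a method of Green~\cite{Green}. It bounds the size of ``forcing sets'' by passing to the rationals and the integers, constructs a polynomial that vanishes on the errors, and derives a contradiction. We show that Smolensky's direct argument already works over $\Zm{2^k}$, once dimension is replaced by the size of the kernel of doubling.

\paragraph{Earlier work that we use.}
Bounding the support of a polynomial by the rank of multiplication by its top-degree part (Lemma~\ref{lem:support}) is a known form of Smolensky's dimension argument. The closest works are those of Li~\cite{Li} and of Hosseini and Viola~\cite{HV}, which follow the correlation bounds of Chattopadhyay et al.~\cite{CHLLTV}. Li uses this principle to find the exact correlation of $S_{2^\ell}$ with polynomials of lower degree. Hosseini and Viola combine it with the Linial--Rothschild rank formula~\cite{LR} to study modular counting. In particular, the upper bound in 1(b), which \cite{BHS} quotes from the Ramsey-theoretic work~\cite{AB,GT}, is known in a sharper form than ours.

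Our rank estimates come from one basis (Lemma~\ref{lem:chains}). Degree by degree, it is essentially the basis of Bier~\cite{Bier}, which builds on work of Frankl~\cite{Frankl}. We give a short proof modelled on the symmetric chain recursion of de Bruijn, Tengbergen and Kruyswijk~\cite{BTK}. The approximating polynomials over $\Zm4$ and $\Zm8$ are those of~\cite{BHS}. To our knowledge, the new points are the choice and analysis of the function in 1(a) and the counting step for Majority.

\subsection{Organisation}
Section~\ref{sec:prelim} proves the two linear-algebraic lemmas, and Section~\ref{sec:sep} derives the separations from them. Section~\ref{sec:maj} treats Majority and uses neither lemma. Section~\ref{sec:nonclass} records the consequences for non-classical polynomials.

\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the Hamming weight of $x$. A function $\{0,1\}^n\to\Zm{2^k}$ is identified with its unique multilinear polynomial. For example, $\binom{|x|}{t}$ is the sum of all multilinear monomials of degree $t$, and modulo $2$ it is $S_t(x)$. We use the standard estimate $\binom nj\le 2^n/\sqrt n$.

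\subsection{Elementary symmetric polynomials}

Let $\nu(m)$ be the exponent of $2$ in $m$, with $\nu(0)=\infty$. Kummer's theorem~\cite[Section 1.2.6, Ex.~11]{Knuth} says that $\nu\binom{s+t}{s}$ is the number of carries in the binary addition of $s$ and $t$. Hence, when $d$ is a power of two,
\begin{equation}\label{eq:kummer}
\nu\binom{N}{td}=\nu\binom{\fl{N/d}}{t}.
\end{equation}
Indeed, if $N<td$ then both binomial coefficients vanish. Otherwise, adding $td$ to $N-td$ causes no carry in the last $\log_2d$ places, and in the remaining places it adds $t$ to $\fl{N/d}-t$. Taking $t=1$ gives
\begin{equation}\label{eq:digit}
S_d(x)\equiv\fl{|x|/d}\pmod 2 .
\end{equation}

\subsection{Top-degree parts}

Let $R_n=\F_2[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. Its elements are the multilinear polynomials, multiplied by the rule that two monomials sharing a variable have product zero. To keep this product apart from the product of functions, we write $e_t$ for $S_t$ viewed in $R_n$. Thus $e_0=1$, and $e_t=0$ unless $0\le t\le n$. Counting the ways to split a monomial gives $e_se_t=\binom{s+t}{s}e_{s+t}$. By Kummer's theorem,
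\begin{equation}\label{eq:product}
e_se_t=\begin{cases}
e_{s+t}&\text{if the binary expansions of $s$ and $t$ have no $1$ in a common place,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}[see \cite{Li,HV}]\label{lem:support}
Let $G:\{0,1\}^n\to\F_2$ have degree at most $D$, and let $g\in R_n$ be its homogeneous part of degree $D$. Then $G$ is non-zero on at least $\dim(gR_n)$ points.
\end{lemma}

\begin{proof}
Choose monomials $u_1,\dots,u_r$ such that the products $gu_i$ form a basis of $gR_n$. The function $Gu_i$ has degree at most $D+\deg u_i$, and its part of that degree is $gu_i$. So the highest-degree part of a non-empty sum of the $Gu_i$ is a non-empty sum of the $gu_i$, which is non-zero. Thus the $Gu_i$ are $r$ linearly independent functions, all vanishing outside the support of $G$.
\end{proof}

\subsection{A basis of chains}

For a monomial $w\in R_n$ of degree at most $n/2$, the \emph{chain} of $w$ is the list
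\[
w,\ e_1w,\ \dots,\ e_{L-1}w,\qquad\text{of length } L=n+1-2\deg w .
\]
It has one homogeneous element in each degree from $\deg w$ to $n-\deg w$.

\begin{lemma}[cf.\ \cite{Bier,BTK}]\label{lem:chains}
For $n\ge1$, the space $R_n$ has a basis that is a disjoint union of at most $2^n/\sqrt n$ chains.
\end{lemma}

\begin{proof}
By induction on $n\ge0$ we build an ordered list of chains that form a basis and have one more property:
\begin{quote}
$(*)$ if the chain of $w$ is on the list and has length $L$, then $e_tw$ lies in the span of the earlier chains for every $t\ge L$.
\end{quote}
For $n=0$, take the chain of $1$. Now add a variable $z$. Then $R_{n+1}=R_n\oplus zR_n$, and the new elementary symmetric polynomials are $e'_t=e_t+ze_{t-1}$. Go through the old list in order. Replace the chain of $w$, of length $L$, by the new chain of $w$ followed by the chain of $zw$. These have lengths $L+1$ and $L-1$; the second is omitted if $L=1$.

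Let $V$ be the span of the old chains before that of $w$, and suppose that their replacements form a basis of $V\oplus zV$. Put $v_t=e_tw$. By $(*)$, both $v_t$ and $zv_t$ vanish modulo $V\oplus zV$ when $t\ge L$. Therefore, modulo this space,
\begin{align*}
(e'_t\,w)_{t\ge0}&\equiv\bigl(v_0,\ v_1+zv_0,\ \dots,\ v_{L-1}+zv_{L-2},\ zv_{L-1}\ \big|\ 0,\ 0,\ \dots\bigr),\\
(e'_t\,zw)_{t\ge0}&\equiv\bigl(zv_0,\ \dots,\ zv_{L-2}\ \big|\ zv_{L-1},\ 0,\ \dots\bigr),
\end{align*}
where the bars mark the ends of the two new chains. The $2L$ entries before the bars have the same span as the $2L$ independent vectors $v_t,zv_t$ with $0\le t<L$. So the supposition remains true when the old chain of $w$ is added to $V$, and in the end we obtain a basis of $R_{n+1}$. The only non-zero entry after a bar is $zv_{L-1}$ in the second row. It belongs to the first of the two chains, so $(*)$ is preserved.

Finally, each chain has exactly one element of degree $\fl{n/2}$. Hence there are $\binom{n}{\fl{n/2}}\le2^n/\sqrt n$ chains.
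\end{proof}

The lemma also gives the familiar equidistribution of the Hamming weight. The basis has $\binom nj$ elements of degree $j$. In a chain of length $L$, the number of degrees in a given residue class modulo $q$ is within $1$ of $L/q$. So $|x|$ lies in that class with probability within $1/\sqrt n$ of $1/q$. Applying this to $d$ classes modulo $qd$, we get, for every integer $c$,
\begin{equation}\label{eq:equi}
\Bigl|\Pr_x\bigl[\fl{|x|/d}\equiv c \!\!\pmod q\bigr]-\frac1q\Bigr|\le\frac d{\sqrt n}.
\end{equation}

\section{The separation results}\label{sec:sep}

In this section $d$ is a power of two.

\subsection{A symmetric example at $k=3$}

We begin with the easier separation, which illustrates the method. In the notation of~\cite{BHS}, $4d=2^\ell$.

\begin{theorem}\label{thm:k3}
On $n$ bits, $\gamma_{4d-1,1}(S_{4d})\le\frac12+\frac{2d}{\sqrt n}$ and $\gamma_{3d,3}(S_{4d})\ge\frac9{16}-\frac{9d}{\sqrt n}$.
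\end{theorem}

\begin{proof}
Let $Q\in\cP_{4d-1,1}$. By Lemma~\ref{lem:support} applied to $S_{4d}+Q$, the polynomial $Q$ errs on at least $\dim(e_{4d}R_n)$ points. By~\eqref{eq:product}, this ideal contains each basis element $e_tw$ for which $\fl{t/(4d)}$ is odd. A chain of length $L$ has at least $(L-4d)/2$ such elements. Summing over the chains gives at least $2^n(\frac12-\frac{2d}{\sqrt n})$ errors.

For the second inequality, take $P(x)=\binom{|x|}{3d}\bmod 8$, and put $m=\fl{|x|/d}$. Whether an integer is $0$ modulo $8$, and whether it is $4$ modulo $8$, depend only on $\nu$. So by~\eqref{eq:kummer} and~\eqref{eq:digit}, we have $P(x)=4S_{4d}(x)$ exactly when
\[
\binom m3\equiv4\fl{m/4}\pmod 8 .
\]
This holds for every even $m=2s$, because $3\binom m3=4(2s-1)\binom s2$ and $\binom s2\equiv\fl{s/2}\pmod2$. It also holds for $m\equiv1\pmod{16}$, where both sides vanish. These are nine residue classes modulo $16$, and~\eqref{eq:equi} completes the proof.
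\end{proof}

\subsection{An explicit example at $k=2$}

For $x,y\in\{0,1\}^n$, define over $\F_2$
\[
F(x,y)=S_d(x)S_{2d}(y)+S_{2d}(x)S_d(y).
\]

\begin{theorem}\label{thm:k2}
We have $\gamma_{2d,2}(F)\ge\frac34-\frac{2d}{\sqrt n}$ and $\gamma_{3d-1,1}(F)\le\frac58+\frac{3d}{\sqrt n}$.
\end{theorem}

Viewed in $R_{2n}$, the polynomial $F$ is
\[
g=a_1b_2+a_2b_1,\qquad\text{where } a_1=e_d(x),\quad a_2=e_{2d}(x),\quad b_1=e_d(y),\quad b_2=e_{2d}(y).
\]
The upper bound rests on the following count, proved in the next subsection.

\begin{lemma}\label{lem:rank}
$\dim(gR_{2n})\ge\bigl(\frac38-\frac{3d}{\sqrt n}\bigr)2^{2n}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:k2}]
Take $P(x,y)=\binom{|x|}d\binom{|y|}d\bmod4$, and put $s=\fl{|x|/d}$ and $t=\fl{|y|/d}$. By~\eqref{eq:digit},
\[
st\equiv\bigl(S_d(x)+2S_{2d}(x)\bigr)\bigl(S_d(y)+2S_{2d}(y)\bigr)\equiv S_d(x)S_d(y)+2F(x,y)\pmod4,
\]
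where bits are read as the integers $0$ and $1$. By~\eqref{eq:kummer}, the integers $\binom{|x|}d\binom{|y|}d$ and $st$ have the same value of $\nu$. So whenever $st$ is even, $P\equiv st\equiv2F\pmod 4$. The product $st$ is odd with probability $p^2$, where $p=\Pr[s\text{ is odd}]$. By~\eqref{eq:equi}, $p^2-\frac14=(p-\frac12)(p+\frac12)\le2d/\sqrt n$. This proves the first inequality.

For any $Q\in\cP_{3d-1,1}$, the part of $F+Q$ of degree $3d$ is $g$. The second inequality therefore follows from Lemmas~\ref{lem:support} and~\ref{lem:rank}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rank}}

Take the basis of Lemma~\ref{lem:chains} in the $x$-variables. Cut each chain, from its start, into segments of length $4d$, and discard the fewer than $4d$ elements left over. Let $U$ consist of the first $d$ elements of every segment. Then
\[
4|U|\ge2^n\Bigl(1-\frac{4d}{\sqrt n}\Bigr).
\]
If $u=e_tw\in U$, then $(t\bmod 4d)<d$, so~\eqref{eq:product} gives
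\[
a_1u=e_{t+d}w,\qquad a_2u=e_{t+2d}w,\qquad a_1a_2u=e_{t+3d}w .
\]
These lie in the other three quarters of the same segment. Hence $u,a_1u,a_2u,a_1a_2u$, for $u\in U$, are $4|U|$ distinct basis elements. Let $U'$ be the copy of $U$ in the $y$-variables. Products of an $x$-basis element and a $y$-basis element form a basis of $R_{2n}$. So the $16|U|^2$ products
\[
\mu\,u\,u'\qquad(\mu\text{ a multilinear monomial in }a_1,a_2,b_1,b_2;\ u\in U;\ u'\in U')
\]
are linearly independent.

Each of $a_1,a_2,b_1,b_2$ has square zero by~\eqref{eq:product}. The ideal $gR_{2n}$ therefore contains the six elements
\begin{align*}
g&=a_1b_2+a_2b_1, & a_1g&=a_1a_2b_1, & a_2g&=a_1a_2b_2,\\
a_1b_2g&=a_1a_2b_1b_2, & b_1g&=a_1b_1b_2, & b_2g&=a_2b_1b_2 .
\end{align*}
No monomial $\mu$ occurs in two of them. Multiplying them by all the products $uu'$ thus gives $6|U|^2$ independent elements of the ideal. We may assume $4d\le\sqrt n$, since otherwise the lemma is trivial. Then
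\[
6|U|^2\ge\frac6{16}\Bigl(1-\frac{4d}{\sqrt n}\Bigr)^2 2^{2n}\ge\Bigl(\frac38-\frac{3d}{\sqrt n}\Bigr)2^{2n},
\]
as required. \qed

\section{An upper bound for $\gamma_{d,k}(\Maj_n)$}\label{sec:maj}

Here $\Maj_n$ is the indicator function of $|x|>n/2$.

\begin{theorem}\label{thm:maj}
For all $n,d,k\ge1$, we have $\gamma_{d,k}(\Maj_n)\le\frac12+\frac d{\sqrt n}$.
\end{theorem}

Smolensky's interpolation~\cite{Smo87,Smo93} (see also~\cite[Section 2]{CHLLTV}) expresses every $\{0,2^{k-1}\}$-valued function on the agreement set as a polynomial of degree about $n/2+d$. Comparing the number of these functions with the number of all such polynomials would lose a factor of $k$. We avoid the loss by using the fact that each of these functions is killed by doubling.

\begin{proof}
Let $P\in\cP_{d,k}$, and let $A$ be the set on which $P=2^{k-1}\Maj_n$. Let $V$ be the additive group of functions $A\to\Zm{2^k}$ that are restrictions of polynomials of degree less than $n/2+d$. It is generated by $N$ monomials, where
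\[
N=\sum_{j<n/2+d}\binom nj\le2^{n-1}+d\cdot\frac{2^n}{\sqrt n}.
\]

Take any $f:\{0,1\}^n\to\Zm{2^k}$. Delete its monomials of degree greater than $n/2$. The resulting polynomial $Q_0$ equals $f$ wherever $\Maj_n=0$. Next, expand $f-Q_0$ in the variables $1-x_i$ and delete the monomials of degree at least $n/2$. The resulting polynomial $Q_1$ equals $f-Q_0$ wherever $\Maj_n=1$. Thus $f=Q_0+\Maj_n\cdot Q_1$ on the whole cube, and so
\[
2^{k-1}f=2^{k-1}Q_0+PQ_1\qquad\text{on }A .
\]
The right side has degree less than $n/2+d$. Hence $V$ contains all $2^{|A|}$ functions $A\to\{0,2^{k-1}\}$.

These functions lie in the kernel of the map $v\mapsto2v$ on $V$. That kernel has $|V|/|2V|=|V/2V|$ elements. But $V/2V$ is an $\F_2$-vector space spanned by $N$ vectors. Therefore $2^{|A|}\le2^N$, that is, $|A|\le N$.
\end{proof}

\section{Consequences for non-classical polynomials}\label{sec:nonclass}

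For completeness we recall how, as observed in~\cite{BHS}, these bounds answer the questions of Bhowmick and Lovett. By Tao and Ziegler~\cite{TZ}, the non-classical polynomials of degree at most $d$ are the functions $\{0,1\}^n\to\mathbb R/\mathbb Z$ of the form
\[
\alpha+\sum_{\substack{\emptyset\ne I\subseteq[n],\ j\ge1\\ |I|+j-1\le d}}\frac{c_{I,j}}{2^j}\prod_{i\in I}x_i,
\qquad \alpha\in\mathbb R/\mathbb Z,\quad c_{I,j}\in\{0,1\}.
\]
Such a function \emph{agrees} with a Boolean function $F$ at $x$ if its value there is $F(x)/2$.

\begin{corollary}
A non-classical polynomial of degree at most $d$, where $d\ge1$, agrees with $\Maj_n$ on at most a $\frac12+\frac d{\sqrt n}$ fraction of the inputs.
\end{corollary}

\begin{proof}
If it agrees anywhere, then $\alpha$ is a multiple of $2^{-d}$. The function is then $P/2^d$ for some $P\in\cP_{d,d}$, and Theorem~\ref{thm:maj} applies.
\end{proof}

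\begin{corollary}
Fix $\ell\ge4$. Every $\F_2$-polynomial of degree less than $2^\ell$ has agreement at most $\frac12+o(1)$ with $S_{2^\ell}$. Some non-classical polynomial of degree less than $2^\ell$ has agreement at least $\frac9{16}-o(1)$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:k3} with $d=2^{\ell-2}\ge4$. For $P\in\cP_{3d,3}$, writing the coefficients in binary shows that $P/8$ is a non-classical polynomial of degree at most $3d+2<4d$.
\end{proof}

\end{document}
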